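\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gradient regularity for the $N$-membranes problem with different nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ ordered membranes governed by operators of $p$-Laplace type with arbitrary exponents $p_1,\dots,p_N\in(1,\infty)$. For bounded loads we prove that every membrane is locally $C^{1,\alpha}$, in every dimension. No relation between the exponents is needed, and $\alpha$ depends neither on $N$ nor on the relative stiffness of the membranes. If the loads also have bounded variation, the stress fields are locally in $W^{1,2}$ and the contact forces are locally square integrable. The proofs rest on uniform estimates for a penalized system.
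\end{abstract}

\textbf{MSC-classification}: 35B65, 35J88, 35J92, 35R35

\section{Introduction}

The study of elastic membranes which may touch but not cross goes back to Vergara-Caffarelli \cite{VC} for two membranes, and to Chipot and Vergara-Caffarelli \cite{CV} for $N$ of them. An equilibrium minimizes
\begin{equation}\label{J}
J(u)=\sum_{i=1}^N\int \big(F_i(\nabla u_i)+f_iu_i\big)\,dx\qquad\text{subject to}\qquad u_1\geq u_2\geq\dots\geq u_N,
\end{equation}
with prescribed boundary values. Here $F_i$ is the energy density of the $i$-th membrane and $f_i$ is its load. Each membrane is an obstacle for its neighbours, so nothing is known in advance about the smoothness of the obstacles.

When all the $F_i$ coincide, the regularity theory is well developed. Silvestre \cite{S} proved $C^{1,1}$ regularity for two membranes with a common nonlinear operator, and Savin and Yu \cite{SY} did so for $N$ membranes with the Laplacian. Wang and Zhou \cite{WZ} treated stationary solutions for a common quasilinear operator. For a common $p$-Laplacian, Azevedo, Rodrigues and Santos \cite{ARS} established Lewy--Stampacchia inequalities, which bound the contact forces pointwise by the loads; see \cite{RT} for more general growth. The $C^{1,\alpha}$ regularity of the membranes then follows from the theory of a single equation \cite{D,T}.

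Membranes made of different materials obey different equations. Caffarelli, De Silva and Savin \cite{CDS} took up the regularity problem in this situation, for linear operators. They proved H\"older continuity in general, and H\"older continuity of the gradient when the two operators have different orders. Caffarelli, Duque and Vivas \cite{CDV} drew attention to the lack of results for different operators of the same order. They obtained gradient regularity in a non-variational model where one operator is convex and the other is its concave dual. For other nonlinear pairs, including two different $p$-Laplacians, solutions were constructed in \cite{MR,GMR}, in a formulation which imposes no balance of forces on the contact set. To our knowledge, it has remained open whether minimizers of \eqref{J} have continuous gradients when the nonlinear operators differ, even for
\[
\int\Big(\frac{|\nabla u_1|^p}{p}+\frac{|\nabla u_2|^q}{q}\Big)dx,\qquad u_1\geq u_2,\quad p\neq q.
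\]

We answer this question affirmatively. Theorem \ref{main} gives interior $C^{1,\alpha}$ estimates for any number of membranes and any exponents $p_i\in(1,\infty)$, so degenerate and singular operators may be mixed. The densities may be anisotropic and may carry arbitrary positive weights. The exponent $\alpha$ is independent of $N$ and of the weights; we do not determine its optimal value. Theorem \ref{second} shows that, for bounded loads of bounded variation, the contact forces are $L^2$ functions and the Euler--Lagrange system holds almost everywhere.

Two difficulties have to be overcome. First, the contact forces are no longer controlled by the loads: they can be positive when all the loads vanish (Remark \ref{LS}). Second, the problem has no scale invariance. Where the slopes have size $d$, two membranes have relative stiffness $d^{\,p_i-p_j}$, which can be arbitrarily large or small, and an energy estimate for the sum says little about the softer one. For this reason we work with pointwise inequalities for a penalized system and take a minimum over the membranes instead of a sum. The minimum involves both the slope and the height of each membrane. It shows that, if the set of slopes does not shrink near a point where all the membranes nearly touch, then the union of the graphs nearly contains a plane. The top membrane is a supersolution above this plane and the bottom one is a subsolution below it, so the whole stack is flat. A logarithmic penalty makes the error caused by the height term negligible.

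Several classical ideas enter the proof. The gradient bound uses the method of Ishii and Lions \cite{IL}, with the reflection of Lindvall and Rogers \cite{LR}. As in Imbert and Silvestre \cite{IS}, it is uniform under subtraction of affine functions. Taking an extremum over the components is standard for monotone systems \cite{IK}. Quadratic functions of the gradient were used in the same spirit by Ladyzhenskaya and Ural'tseva \cite{LU}, and Jin and Silvestre \cite{JS} combined them with the weak Harnack inequality for the normalized $p$-Laplacian. The splitting of a stack into smaller stacks appears in \cite{SY,WZ}.

Section 2 fixes the class of densities and lists the results that we quote. In Section 3 we prove an oscillation estimate for gradients of penalized systems. In Section 4 we state the main theorems precisely and prove them by letting the penalty parameter tend to zero.

\section{Preliminaries}

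Throughout, $n\geq2$, $B_r(x)\subset\R^n$ is an open ball and $B_r=B_r(0)$. Vectors, matrices and tensors carry the Euclidean norm $|\cdot|$. For symmetric matrices we write $A:X=\tr(AX)$.

\subsection{Energy densities}

\begin{definition}
Let $p>1$, $s\geq0$, $\theta>0$ and $\Lambda\geq1$. A function $F\in C^1(\R^n)\cap C^3(\R^n\setminus\{0\})$ is of type $(p,s,\theta,\Lambda)$ if, for all $\xi\neq0$,
\[
\theta(s+|\xi|)^{p-2}I\leq D^2F(\xi)\leq\Lambda\theta(s+|\xi|)^{p-2}I,\qquad |D^3F(\xi)|\leq\Lambda\theta(s+|\xi|)^{p-3}.
\]
\end{definition}

Examples are the positive multiples of $(s^2+|\xi|^2)^{p/2}$ and of $H(\xi)^p$, where $H$ is a norm whose unit sphere is smooth and positively curved. Every such $F$ is strictly convex, and there are constants $c,C>0$ such that
\begin{gather}
c|\xi|^p-C\leq F(\xi)\leq C(1+|\xi|^p),\label{growth}\\
(\nabla F(\xi)-\nabla F(\xi'))\cdot(\xi-\xi')\geq c\,(s+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.\label{mono}
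\end{gather}
Let $\rho_\eps$, $0<\eps<1/4$, be a standard radial mollifier supported in $B_\eps$.

\begin{lemma}\label{moll}
Let $F$ be of type $(p,s,\theta,\Lambda)$ with $1+1/\Lambda\leq p\leq\Lambda$. Then $F^\eps=F*\rho_\eps$ is smooth and of type $(p,s+\eps,c\theta,K)$, where $c>0$ and $K\geq1$ depend only on $n$ and $\Lambda$. Moreover $F^\eps\geq F$, $F^\eps\to F$ in $C^1_{loc}$, and \eqref{growth} holds for $F^\eps$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
We have $\nabla F\in W^{1,1}_{loc}$, so $D^2F^\eps=D^2F*\rho_\eps$. Suppose that $s+|\xi|\geq2\eps$. Then $s+|z|$ is comparable to $s+\eps+|\xi|$ for $z\in B_\eps(\xi)$, and $D^2F$ is Lipschitz on this ball. The bounds follow by averaging.

Suppose that $s+|\xi|<2\eps$. Then $\int(s+|z|)^{p-2}\rho_\eps(\xi-z)\,dz$ is comparable to $\eps^{p-2}$, which gives the bounds for $D^2F^\eps$. Also
\[
|D^3F^\eps(\xi)|\leq (|D^2F|*|\nabla\rho_\eps|)(\xi)\leq C\theta\eps^{p-3}.
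\]
The inequality $F^\eps\geq F$ is Jensen's, and the remaining assertions are clear.
\end{proof}

\subsection{Results for a single equation}

For $K\geq1$ let $\mathcal M^-(X)=\inf\{A:X \mid I\leq A\leq KI\}$. We use the weak Harnack inequality of Krylov and Safonov.

\begin{theorem}[{\cite[Theorem 4.8]{CC}}]\label{harnack}
There are $\sigma,C>0$, depending only on $n$ and $K$, with the following property. If $h\geq0$ is a constant and a continuous function $Y\geq0$ satisfies $\mathcal M^-(D^2Y)\leq h$ in $B_1$ in the viscosity sense, then
\[
\Big(\int_{B_{1/2}}Y^\sigma\,dx\Big)^{1/\sigma}\leq C\Big(\inf_{B_{1/2}}Y+h\Big).
\]
\end{theorem}

Integral bounds will be turned into uniform bounds by an elementary observation. If $\varphi$ is $1$-Lipschitz on $B_r$ and $m=\sup_{B_r}|\varphi|$, then for every $\sigma>0$
\begin{equation}\label{interp}
\int_{B_r}|\varphi|^\sigma dx\geq c(n,\sigma)\,m^\sigma\min(m,r)^n.
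\end{equation}
The next result is needed only qualitatively.

\begin{theorem}[\cite{LU,T}]\label{classical}
Let $F$ be smooth and of type $(p,s,\theta,\Lambda)$ with $s>0$. If $v\in W^{1,p}(B_1)$ and $\dv\nabla F(\nabla v)\in L^\infty(B_1)$, then $v$ is locally bounded and $\nabla v$ is locally H\"older continuous.
\end{theorem}

\section{An oscillation estimate for penalized systems}

In this section $K\geq1$ is fixed. A constant is called \emph{universal} if it depends only on $n$ and $K$, and $C$ denotes universal constants. In particular they do not depend on $N$.

\begin{definition}\label{system}
Smooth functions $v_1,\dots,v_N$ on a ball $B$ form a penalized system with pole $\zeta\in\R^n$ if
\begin{equation}\label{pen}
D^2F_i(\nabla v_i):D^2v_i=f_i+g_i,\qquad g_i=\beta(v_i-v_{i-1})-\beta(v_{i+1}-v_i),
\end{equation}
where the terms containing $v_0$ or $v_{N+1}$ are omitted, and
\begin{description}
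\item[(i)] $\beta$ is smooth and nondecreasing, and vanishes on $(-\infty,0]$;
\item[(ii)] $F_i$ is smooth, the least eigenvalue $\lambda_i(\xi)$ of $D^2F_i(\xi)$ is positive, and
\[
D^2F_i(\xi)\leq K\lambda_i(\xi)I,\qquad |\xi-\zeta|\,|D^3F_i(\xi)|\leq K\lambda_i(\xi),\qquad \xi\in\R^n.
\]
\end{description}
The system is homogeneous if all $f_i=0$. It has defect at most $\eta$ if, throughout $B$,
\begin{equation}\label{defect}
v_j-v_i\leq\eta\quad\text{for all } i<j,\qquad \sup_{t}\,t\beta'(t)\leq\eta\,\lambda_i(\nabla v_i)\quad\text{for all }i.
\end{equation}
For $E\subset B$ we put $G(E)=\{\nabla v_i(x)\mid x\in E,\ 1\leq i\leq N\}$.
\end{definition}

No comparison between $\lambda_i$ and $\lambda_j$ is assumed.

\begin{remark}\label{scale}
Let $0<r\leq1$, $d>0$, and let $\ell$ be an affine function with gradient $\xi_0$. Then
\[
\tilde v_i(x)=\frac{(v_i-\ell)(x_0+rx)}{rd}
\]
is a penalized system with the same $K$, with pole $(\zeta-\xi_0)/d$, and with
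\[
\tilde F_i(\xi)=d^{-2}F_i(\xi_0+d\xi),\qquad \tilde f_i(x)=\frac rd f_i(x_0+rx),\qquad\tilde\beta(t)=\frac rd\beta(rdt).
\]
A defect of at most $\eta$ becomes a defect of at most $\eta/(rd)$. Also, if $v_j>v_{j+1}$ in a ball, then $(v_i)_{i\leq j}$ and $(v_i)_{i>j}$ are separately penalized systems in that ball.
\end{remark}

We begin by showing that flat systems have small gradients, wherever the pole lies.

\begin{lemma}\label{flat}
There is a universal $\kappa>0$ with the following property. Let $(v_i)$ be a penalized system in a neighbourhood of $\overline B_1$. Suppose that, for every $i$,
\[
\sup_{B_1}|\nabla v_i|\leq1,\qquad \osc_{B_1}v_i\leq\kappa,\qquad \sup_{B_1}|f_i|\leq\inf\{\lambda_i(\xi)\mid 10^{-3}\leq|\xi|\leq1\}.
\]
Then $|\nabla v_i(0)|\leq1/2$ for every $i$.
\end{lemma}

\begin{proof}
Assume $\kappa\leq10^{-3}$. Let $L=1/2$ if $|\zeta|\leq1/16$, and $L=1/50$ otherwise. On $(0,2]$ the function $\omega(t)=t-t^{3/2}/3$ satisfies
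\[
\omega(t)\geq t/2,\qquad 1/4\leq\omega'(t)\leq1,\qquad\omega''(t)=-t^{-1/2}/4.
\]
It is enough to show that
\[
v_i(x)-v_i(y)-L\omega(|x-y|)-\kappa(|x|^2+|y|^2)\leq0
\]
for all $i$ and all $x,y\in\overline B_1$. Indeed, taking $y=0$ and $x\to0$ then gives $|\nabla v_i(0)|\leq L$.

Suppose that the left side has a positive maximum, attained at $(i,x,y)$. Then $x\neq y$, and both points are interior because $\osc v_i\leq\kappa$. Put $t=|x-y|$ and $e=(x-y)/t$. Since $v_i(x)-v_i(y)\leq\min(\kappa,t)$,
\[
t\leq100\kappa,\qquad\kappa(|x|^2+|y|^2)\leq t.
\]
The first order conditions are
\[
\xi:=\nabla v_i(x)=L\omega'(t)e+2\kappa x,\qquad\xi':=\nabla v_i(y)=L\omega'(t)e-2\kappa y.
\]
Hence $|\xi-\xi'|^2\leq8\kappa t$. By the choice of $L$, each point of the segment $[\xi,\xi']$ has norm in $[10^{-3},1]$ and lies at distance at least $1/25$ from $\zeta$. Put
\[
\lambda=\lambda_i(\xi),\qquad a=\lambda^{-1}D^2F_i(\xi),\qquad a'=\lambda^{-1}D^2F_i(\xi').
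\]
Then $I\leq a\leq KI$. On the segment we have $|D^3F_i|\leq25K|D^2F_i|$, so Gronwall's inequality gives $|a-a'|\leq C|\xi-\xi'|$. Let $S,S'$ be the positive square roots of $a,a'$. Pairing the identity $S(S-S')+(S-S')S'=a-a'$ with $S-S'$ and using $S\geq I$, we obtain
\begin{equation}\label{roots}
|S-S'|\leq|a-a'|\leq C\sqrt{\kappa t}.
\end{equation}

Write $X=D^2v_i(x)$ and $X'=D^2v_i(y)$. As the maximum was also taken over the index, $(v_i-v_j)(x)\geq(v_i-v_j)(y)$ for all $j$. Thus $g_i(x)\geq g_i(y)$, and \eqref{pen} yields
\begin{equation}\label{lower}
a:X-a':X'\geq\lambda^{-1}(f_i(x)-f_i(y))\geq-2.
\end{equation}

The second order condition states that, for all $h,k\in\R^n$,
\[
Xh\cdot h-X'k\cdot k\leq L\omega''(t)\,|e\cdot(h-k)|^2+\frac{L\omega'(t)}{t}\,|(I-ee^T)(h-k)|^2+2\kappa(|h|^2+|k|^2).
\]
Let $\nu=S^{-1}e/|S^{-1}e|$, and let $R=I-2\nu\nu^T$, which is orthogonal. We have
\[
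S-S'R=\frac{2\,e\nu^T}{|S^{-1}e|}+E,\qquad E=(S-S')R.
\]
Here $|S^{-1}e|\leq1$, and $|E|\leq1$ for small $\kappa$ by \eqref{roots}. Therefore
\[
|(S-S'R)^Te|\geq1,\qquad |(I-ee^T)(S-S'R)|\leq|E|.
\]
Take for $h$ and $k$ corresponding columns of $S$ and $S'R$, and sum over the columns. This gives
\[
a:X-a':X'\leq-\frac L4t^{-1/2}+\frac{|E|^2}{t}+C\kappa\leq-\frac1{200}(100\kappa)^{-1/2}+C\kappa,
\]
which contradicts \eqref{lower} if $\kappa$ is small.
\end{proof}

The next lemma is the main step. When all the membranes nearly touch at the centre, their joint set of slopes shrinks.

\begin{lemma}\label{key}
There is a universal $\eta\in(0,1/8)$ with the following property. Let $(v_i)$ be a homogeneous penalized system in $B_1$ with defect at most $\eta$. If
\[
\diam G(B_1)\leq1\qquad\text{and}\qquad|v_i(0)-v_j(0)|\leq\eta\quad\text{for all }i,j,
\]
then $\diam G(B_\eta)\leq1-\eta$.
\end{lemma}

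\begin{proof}
Put $\delta=\sqrt\eta$ and assume $\delta\leq1/144$. We write $o(1)$ for quantities bounded by a function of $(n,K,\eta)$ which tends to zero with $\eta$.

\emph{Step 1: normalization.} Suppose that $|\nabla v_k(x')-\nabla v_l(x'')|>1-\eta$ for some indices $k,l$ and some $x',x''\in B_\eta$. One of these two vectors, say the first, lies at distance at least $1/3$ from $\zeta$. Subtract the tangent plane of $v_k$ at $x'$ from all the $v_i$. With $e=\nabla v_l(x'')$, we then have
\[
v_k(x')=0,\qquad\nabla v_k(x')=0,\qquad|\zeta|\geq1/3,\qquad1-\eta<|e|\leq1.
\]
It follows that $|\nabla v_i|\leq1$, $|v_i(0)|\leq2\eta$ and $|v_i|\leq2$ in $B_1$.

Each $\xi\in G(B_1)$ satisfies $|\xi-e|\leq1$, and so $|\xi|^2-2\xi\cdot e\leq2\eta$. Hence the concave function
\[
\Phi(\xi)=4\eta+4\,\xi\cdot e-|\xi|^2
\]
satisfies $\Phi(\xi)\geq|\xi|^2$ on $G(B_1)$. Define
\[
y_i=\delta^{-1}\Phi(\nabla v_i)+v_i^2,\qquad y=\min_iy_i.
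\]
Then
\begin{equation}\label{y}
y_i\geq\delta^{-1}|\nabla v_i|^2+v_i^2,\qquad y(x')\leq4\delta.
\end{equation}

\emph{Step 2: a differential inequality.} Consider a point and an index $i$ for which $y=y_i<1$. At this point $|\nabla v_i|^2\leq\delta$, so $|\nabla v_i-\zeta|\geq1/4$. Put $\lambda=\lambda_i(\nabla v_i)$ and $a=\lambda^{-1}D^2F_i(\nabla v_i)$. Differentiating \eqref{pen} in the direction $x_m$, we get
\[
a:D^2\partial_mv_i=-b\cdot\nabla\partial_mv_i+\lambda^{-1}\partial_mg_i,\qquad b_r=\lambda^{-1}(\partial_{\xi_r}D^2F_i)(\nabla v_i):D^2v_i.
\]
By Definition \ref{system}, $|b|\leq4K|D^2v_i|$. Since $D^2\Phi=-2I$ and $a\geq I$,
\begin{equation}\label{bern}
a:D^2[\Phi(\nabla v_i)]\leq-2|D^2v_i|^2-b\cdot\nabla[\Phi(\nabla v_i)]+\lambda^{-1}\nabla\Phi(\nabla v_i)\cdot\nabla g_i.
\end{equation}

To estimate the last term, write
\[
\nabla g_i=\sum_{j=i\pm1}m_j(\nabla v_i-\nabla v_j),\qquad m_{i-1}=\beta'(v_i-v_{i-1}),\quad m_{i+1}=\beta'(v_{i+1}-v_i).
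\]
We have $m_j\geq0$. Moreover $m_j|v_i-v_j|\leq\eta\lambda$, by \eqref{defect} and because $\beta'$ vanishes on $(-\infty,0]$. The concavity of $\Phi$ and the inequality $y_i\leq y_j$ give
\[
\nabla\Phi(\nabla v_i)\cdot(\nabla v_i-\nabla v_j)\leq\Phi(\nabla v_i)-\Phi(\nabla v_j)\leq\delta(v_j^2-v_i^2)\leq4\delta|v_i-v_j|.
\]
Thus the last term of \eqref{bern} is at most $8\delta\eta$. We also have
\begin{gather*}
\delta^{-1}|\nabla[\Phi(\nabla v_i)]|=|\nabla y_i-2v_i\nabla v_i|\leq|\nabla y_i|+4,\\
a:D^2(v_i^2)=2v_i\,a:D^2v_i+2a\nabla v_i\cdot\nabla v_i\leq C|D^2v_i|+2K\delta.
\end{gather*}
Combining these bounds and using Young's inequality, we arrive at
\begin{equation}\label{yi}
a:D^2y_i\leq-\frac2\delta|D^2v_i|^2+C(1+|\nabla y_i|)|D^2v_i|+C\delta\leq C_1\delta(1+|\nabla y_i|^2),
\end{equation}
with $C_1$ universal. We assume from now on that $C_1\delta\leq1$.

\emph{Step 3: the graphs nearly contain a plane.} Let $Y=1-\exp(-\min(y,1))$. We claim that
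\[
\mathcal M^-(D^2Y)\leq C_1\delta\quad\text{in }B_1
\]
in the viscosity sense. Let a $C^2$ function $\varphi$ touch $Y$ from below at some point. If $y\geq1$ there, then $Y$ attains its maximum at that point, so $D^2\varphi\leq0$. If $y=y_i<1$ there, then $\varphi$ also touches $1-\exp(-y_i)$ from below, and \eqref{yi} gives
\[
\mathcal M^-(D^2\varphi)\leq a:D^2\varphi\leq \exp(-y_i)\big(a:D^2y_i-|\nabla y_i|^2\big)\leq C_1\delta.
\]
This proves the claim.

By \eqref{y} and Theorem \ref{harnack}, $\int_{B_{1/2}}Y^\sigma\leq C\delta^\sigma$. The function $w=\min(1,|v_1|,\dots,|v_N|)$ is $1$-Lipschitz, and $w^2\leq\min(y,1)\leq2Y$. Hence \eqref{interp} shows that
\begin{equation}\label{plane}
\sup_{B_{1/2}}\ \min_i|v_i|=o(1).
\end{equation}

\emph{Step 4: the stack is flat.} By \eqref{defect}, $v_N-\eta\leq v_i\leq v_1+\eta$ for all $i$. Together with \eqref{plane}, this gives a number $\tau=o(1)$ such that $v_1+\tau\geq0$ and $\tau-v_N\geq0$ in $B_{1/2}$. Both functions are at most $\tau+2\eta$ at the origin. Since $g_1\leq0\leq g_N$, both satisfy $\mathcal M^-(D^2\,\cdot\,)\leq0$. By Theorem \ref{harnack}, applied in $B_{1/2}$, and by \eqref{interp}, both are $o(1)$ uniformly in $B_{1/4}$. Therefore
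\[
\max_i\ \sup_{B_{1/4}}|v_i|=o(1).
\]
If $\eta$ is small, Lemma \ref{flat} applies to the functions $8v_i(x''+x/8)$. It gives $|e|\leq1/2$, which contradicts $|e|>1-\eta$.
\end{proof}

Fix this $\eta$, and define the universal exponent $\alpha_1\in(0,1)$ by $\eta^{\alpha_1}=1-\eta$.

\begin{proposition}\label{decay}
Let $0<r<1$, and let $(v_i)$ be a homogeneous penalized system in $B_1$ with $\diam G(B_1)\leq1$ and with defect at most $\eta r^2/N$. Then, for every $i$,
\[
\diam\nabla v_i(B_r)\leq(N/\eta)^{N}r^{\alpha_1}.
\]
\end{proposition}

\begin{proof}
Fix $i$. We construct intervals of indices $I_k\ni i$ and numbers $r_k,d_k$ with two properties: $(v_j)_{j\in I_k}$ is a penalized system in $B_{r_k}$, and its set of slopes in this ball has diameter at most $d_k$. The numbers will have the form
\begin{equation}\label{form}
r_k=\eta^{a}(\eta/N)^{b},\qquad d_k=\eta^{a\alpha_1},\qquad a\geq0,\quad0\leq b\leq N-1.
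\end{equation}
Start with $I_0=\{1,\dots,N\}$ and $r_0=d_0=1$. Suppose that stage $k$ has been reached and that $r_k\geq r$. Then $d_k\geq r_k$, so $r_kd_k\geq r^2$. There are two cases.

Suppose that $|v_j(0)-v_l(0)|\leq\eta r_kd_k$ for all $j,l\in I_k$. By Remark \ref{scale}, Lemma \ref{key} applies to $v_j(r_kx)/(r_kd_k)$, $j\in I_k$. We take $I_{k+1}=I_k$, $r_{k+1}=\eta r_k$ and $d_{k+1}=(1-\eta)d_k$.

Otherwise there are $j,j+1\in I_k$ with $|v_j(0)-v_{j+1}(0)|>\eta r_kd_k/N$. By the bound on the defect, $v_j(0)-v_{j+1}(0)$ is positive. As $|\nabla(v_j-v_{j+1})|\leq d_k$ in $B_{r_k}$, we have $v_j>v_{j+1}$ in $B_{\eta r_k/N}$, and the system splits there. We let $I_{k+1}$ be the part containing $i$, and take $r_{k+1}=\eta r_k/N$ and $d_{k+1}=d_k$. This case can occur at most $N-1$ times, so \eqref{form} is preserved.

Let $k$ be the last stage with $r_k\geq r$. Then $r_k<Nr/\eta$, and \eqref{form} gives
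\[
\diam\nabla v_i(B_r)\leq d_k\leq\big((N/\eta)^{N-1}r_k\big)^{\alpha_1}\leq(N/\eta)^Nr^{\alpha_1}.
\]
\end{proof}

\section{The $N$-membranes problem with different operators}

We return to the functional \eqref{J}, with the integrals taken over $B_1$. Let $\Lambda\geq2$. Our hypotheses are the following.
\begin{description}
\item[(A1)] $F_i$ is of type $(p_i,s_i,\theta_i,\Lambda)$, where $1+1/\Lambda\leq p_i\leq\Lambda$, $0\leq s_i\leq1$ and $\theta_i>0$.
\item[(A2)] $f_i\in L^\infty(B_1)$.
\end{description}
The densities $|\xi|^{p_i}/p_i$, with any $p_1,\dots,p_N\in(1,\infty)$, satisfy (A1) with a $\Lambda$ depending only on $n$, $\min p_i$ and $\max p_i$. We call $u=(u_1,\dots,u_N)$ a \emph{minimizer} if
\begin{description}
\item[(i)] $u_i\in W^{1,p_i}(B_1)$ and $u_1\geq\dots\geq u_N$ almost everywhere;
\item[(ii)] $J(u)\leq J(v)$ whenever $v_i-u_i\in W_0^{1,p_i}(B_1)$ and $v_1\geq\dots\geq v_N$ almost everywhere.
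\end{description}
For boundary values given by any ordered tuple, a minimizer exists by the direct method and is unique by strict convexity. Subtracting an affine function from $F_i$ does not change the minimizers, so we assume $F_i(0)=0$ and $\nabla F_i(0)=0$.

\begin{theorem}\label{main}
Assume (A1) and (A2). There is an exponent $\alpha\in(0,1)$, depending only on $n$ and $\Lambda$, such that every minimizer belongs to $C^{1,\alpha}_{loc}(B_1)$. If
\[
\sum_{i=1}^N\big(\|\nabla u_i\|_{L^{p_i}(B_1)}+\|f_i\|_{L^\infty(B_1)}\big)\leq M,
\]
then $\|\nabla u_i\|_{C^{0,\alpha}(B_{1/2})}\leq C$, where $C$ depends only on $n$, $\Lambda$, $N$, $\theta_1,\dots,\theta_N$ and $M$.
\end{theorem}

Our second theorem takes the place of the Lewy--Stampacchia inequalities. For a single $p$-Laplace equation, Sobolev regularity of the stress field was proved by Lou \cite{L} and by Cianchi and Maz'ya \cite{CM}.

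\begin{theorem}\label{second}
Assume (A1), (A2) and $f_i\in BV(B_1)$, and let $u$ be a minimizer. Then $\nabla F_i(\nabla u_i)\in W^{1,2}_{loc}(B_1)$. Moreover, there are $\mu_1,\dots,\mu_{N-1}\in L^2_{loc}(B_1)$ such that, with $\mu_0=\mu_N=0$,
\begin{equation}\label{EL}
\dv\nabla F_i(\nabla u_i)=f_i+\mu_{i-1}-\mu_i,\qquad\mu_j\geq0,\qquad\mu_j(u_j-u_{j+1})=0
\end{equation}
almost everywhere, for $1\leq i\leq N$ and $1\leq j<N$.
\end{theorem}

The rescaling $u(x_0+Rx)/R$ maps minimizers to minimizers with the same densities. It therefore suffices to prove both theorems in $B_{1/2}$. From now on $c,C>0$ may depend on the quantities listed in Theorem \ref{main}, but not on $\eps$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\leq\chi'\leq2$. We use the penalty
\[
\beta_\eps(t)=\eps^{-1}\chi\big(1+\eps^{\Lambda+1}\log t\big)\quad\text{for }t>0,\qquad\beta_\eps(t)=0\quad\text{for }t\leq0.
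\]
It is smooth, bounded and nondecreasing, and
\begin{equation}\label{beta}
t\beta_\eps'(t)\leq2\eps^\Lambda,\qquad\lim_{\eps\to0}\beta_\eps(t)=\infty\quad\text{for every }t>0.
\end{equation}
Put $\Gamma_\eps(t)=\int_0^t\beta_\eps$, $F_i^\eps=F_i*\rho_\eps$ and $f_i^\eps=(f_i\mathbf 1_{B_1})*\rho_\eps$. Given a minimizer $u$, let $v^\eps$ minimize
\[
J_\eps(v)=\sum_{i=1}^N\int_{B_1}\big(F_i^\eps(\nabla v_i)+f_i^\eps v_i\big)dx+\sum_{j=1}^{N-1}\int_{B_1}\Gamma_\eps(v_{j+1}-v_j)\,dx
\]
among all $v$ with $v_i-u_i\in W^{1,p_i}_0(B_1)$, with no ordering imposed. This functional is finite, convex and coercive, so $v^\eps$ exists.

\begin{lemma}\label{approx}
The functions $v_i^\eps$ form a penalized system in $B_1$ with pole $0$ and with $K=K(n,\Lambda)$. They satisfy $\|\nabla v_i^\eps\|_{L^{p_i}(B_1)}\leq C$, and $v_i^\eps\to u_i$ weakly in $W^{1,p_i}(B_1)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
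The Euler--Lagrange equations are
\begin{equation}\label{eqeps}
\dv\nabla F_i^\eps(\nabla v_i^\eps)=f_i^\eps+\beta_\eps(v_i^\eps-v_{i-1}^\eps)-\beta_\eps(v_{i+1}^\eps-v_i^\eps).
\end{equation}
For fixed $\eps$ the right sides are bounded, so the gradients are locally H\"older continuous by Theorem \ref{classical}. Difference quotients and Schauder estimates then show that $v^\eps$ is smooth in $B_1$. Condition (ii) of Definition \ref{system} follows from Lemma \ref{moll}.

The penalty vanishes at $u$. From $J_\eps(v^\eps)\leq J_\eps(u)$, \eqref{growth} and Poincar\'e's inequality for $v_i^\eps-u_i$, we obtain
\[
\sum_i\int_{B_1}|\nabla v_i^\eps|^{p_i}dx+\sum_j\int_{B_1}\Gamma_\eps(v^\eps_{j+1}-v_j^\eps)\,dx\leq C.
\]
Let $v$ be a limit of $v^\eps$ along a sequence $\eps\to0$, weakly in $\prod_iW^{1,p_i}$, strongly in $L^1$ and almost everywhere. By \eqref{beta} and Fatou's lemma, $v$ is ordered. Since $F_i^\eps\geq F_i$, lower semicontinuity and dominated convergence give
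\[
J(v)\leq\liminf J_\eps(v^\eps)\leq\lim J_\eps(u)=J(u).
\]
Hence $v=u$ by uniqueness.
\end{proof}

\begin{lemma}\label{lip}
We have $|\nabla v_i^\eps|\leq C$ in $B_{3/4}$. Consequently $|\nabla u_i|\leq C$ almost everywhere in $B_{3/4}$, and $v_i^\eps\to u_i$ uniformly in $B_{3/4}$.
\end{lemma}

\begin{proof}
Let $S$ be the maximum of $(7/8-|x|)^n|\nabla v_i^\eps(x)|$ over all $i$ and all $x\in\overline B_{7/8}$. Let it be attained at $(k,x_0)$. We must bound $S$, and may assume $S\geq1$. Define $c_n\in(0,1)$ by $(1-c_n)^n=3/4$, and put
\[
r=c_n(7/8-|x_0|),\qquad d=\tfrac43|\nabla v_k^\eps(x_0)|,\qquad\tilde v_i(x)=\frac{v_i^\eps(x_0+rx)}{rd}.
\]
Then $d\geq S$, $r^nd\geq c_n^nS$, $|\nabla\tilde v_i|\leq1$ in $B_1$, and $|\nabla\tilde v_k(0)|=3/4$. By Lemma \ref{approx},
\[
\int_{B_1}|\nabla\tilde v_i|\,dx\leq\frac{C}{r^nd}\leq\frac CS.
\]
Poincar\'e's inequality and \eqref{interp} show that $\osc_{B_1}\tilde v_i\leq\kappa$ if $S$ is large.

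In the notation of Remark \ref{scale}, $|\tilde f_i|\leq M/d$. For $10^{-3}\leq|\xi|\leq1$, the least eigenvalue of $D^2\tilde F_i(\xi)=D^2F_i^\eps(d\xi)$ is at least $c\,d^{\,p_i-2}$. As $p_i\geq1+1/\Lambda$, this exceeds $M/d$ if $S$ is large. Lemma \ref{flat} would then give $|\nabla\tilde v_k(0)|\leq1/2$, which is false. Thus $S\leq C$.
\end{proof}

\begin{lemma}\label{hom}
Suppose that all $f_i=0$. For each $0<r\leq1/2$ and each $i$ there is $z_i\in\R^n$ such that $|\nabla u_i-z_i|\leq Cr^{\alpha_1}$ almost everywhere in $B_r$.
\end{lemma}

\begin{proof}
By Lemmas \ref{moll} and \ref{lip}, the least eigenvalue of $D^2F_i^\eps(\nabla v_i^\eps)$ is at least $c\,\eps^{\Lambda-2}$ in $B_{3/4}$. By \eqref{beta} and the uniform convergence of $v^\eps$ to the ordered tuple $u$, the defect of $v^\eps$ in $B_{3/4}$ therefore tends to zero with $\eps$.

Rescale $B_{3/4}$ to $B_1$ as in Remark \ref{scale}, taking for $d$ twice the constant of Lemma \ref{lip}. For fixed $r$ and all small $\eps$, Proposition \ref{decay} gives
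\[
|\nabla v_i^\eps-\nabla v_i^\eps(0)|\leq Cr^{\alpha_1}\quad\text{in }B_r.
\]
Along a subsequence, $\nabla v_i^\eps(0)$ converges to some $z_i$, and the inequality passes to the weak limit.
\end{proof}

It remains to restore the loads, which we do by comparison with the unloaded problem.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in B_{5/8}$ and $0<R\leq1/8$, and put $B=B_R(x_0)$. Let $h$ be the minimizer in $B$ with zero loads and with the boundary values of $u$. Comparing its energy with that of $u$ and using Lemma \ref{lip}, we find
\begin{equation}\label{henergy}
\sum_i\int_B|\nabla h_i|^{p_i}dx\leq CR^n.
\end{equation}
Let $0<r\leq R/2$. Lemma \ref{hom}, applied to $h(x_0+Rx)/R$, gives vectors $z_i$ such that
\begin{equation}\label{hosc}
|\nabla h_i-z_i|\leq C(r/R)^{\alpha_1}\quad\text{almost everywhere in }B_r(x_0).
\end{equation}

The tuples $u$ and $h$ minimize their respective functionals over the same convex set. We add the two variational inequalities and apply Poincar\'e's inequality:
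\[
\sum_i\int_B\big(\nabla F_i(\nabla u_i)-\nabla F_i(\nabla h_i)\big)\cdot\nabla(u_i-h_i)\,dx\leq\sum_i\int_Bf_i(h_i-u_i)\,dx\leq CR^{n+1}.
\]
Put $W_i=s_i+|\nabla u_i|+|\nabla h_i|$. By \eqref{mono},
\[
\int_BW_i^{p_i-2}|\nabla(u_i-h_i)|^2dx\leq CR^{n+1}.
\]
If $p_i\geq2$, the integrand dominates $|\nabla(u_i-h_i)|^{p_i}$, and we apply H\"older's inequality. If $p_i<2$, then $\int_BW_i^{2-p_i}\leq CR^n$ by \eqref{henergy}, and we apply the Cauchy--Schwarz inequality. In both cases, with $\gamma=1/\Lambda$,
\[
\int_B|\nabla(u_i-h_i)|\,dx\leq CR^{n+\gamma}.
\]
Together with \eqref{hosc}, this gives
\[
r^{-n}\int_{B_r(x_0)}|\nabla u_i-z_i|\,dx\leq C(r/R)^{\alpha_1}+C(R/r)^nR^\gamma.
\]
Choose $R=r^{1-\tau}$ with $\tau=\gamma/(n+\gamma+\alpha_1)$, which is admissible for all $r\leq r_0(n,\Lambda)$. Both terms on the right are then equal to $Cr^{\alpha}$, where $\alpha=\tau\alpha_1$ depends only on $n$ and $\Lambda$. Campanato's integral characterization of H\"older continuity and Lemma \ref{lip} now give $\|\nabla u_i\|_{C^{0,\alpha}(B_{1/2})}\leq C$.
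\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We write $v=v^\eps$ and work in $B_{3/4}$, where the gradients are bounded by Lemma \ref{lip}. Put
\[
T_i^\eps=\nabla F_i^\eps(\nabla v_i),\qquad q=\min(2,p_1,\dots,p_N),\qquad\Psi(\xi)=(\eps^2+|\xi|^2)^{q/2}.
\]
Let $\lambda_i$ be the least eigenvalue of $D^2F_i^\eps(\nabla v_i)$. Since $1<q\leq\min(2,p_i)$,
\[
|\nabla\Psi(\nabla v_i)|\leq C,\qquad D^2\Psi(\nabla v_i)\geq c(\eps+|\nabla v_i|)^{q-2}I\geq c\lambda_iI.
\]
Hence, with $\Psi_m=\partial\Psi/\partial\xi_m$,
\begin{equation}\label{coer}
\sum_m\partial_mT_i^\eps\cdot\nabla[\Psi_m(\nabla v_i)]=\tr\big(D^2F_i^\eps\,D^2v_i\,D^2\Psi\,D^2v_i\big)\geq c\lambda_i^2|D^2v_i|^2\geq c|\nabla T_i^\eps|^2.
\end{equation}
Let $g_i$ denote the penalty terms on the right of \eqref{eqeps}. Because the same convex function $\Psi$ is used for every membrane,
\[
\sum_i\nabla g_i\cdot\nabla\Psi(\nabla v_i)=\sum_{j=1}^{N-1}\beta_\eps'(v_{j+1}-v_j)\,(\nabla v_{j+1}-\nabla v_j)\cdot\big(\nabla\Psi(\nabla v_{j+1})-\nabla\Psi(\nabla v_j)\big)\geq0.
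\]

Take $\varphi\in C_c^\infty(B_{3/4})$ with $0\leq\varphi\leq1$ and $\varphi=1$ in $B_{1/2}$. Differentiate \eqref{eqeps} with respect to $x_m$, multiply by $\varphi^2\Psi_m(\nabla v_i)$, sum over $m$ and $i$, and integrate by parts. The penalty terms have a favourable sign, and \eqref{coer} gives
\[
\sum_i\int\varphi^2|\nabla T_i^\eps|^2dx\leq C\sum_i\int\varphi|\nabla\varphi||\nabla T_i^\eps|\,dx+C\sum_i\int_{B_{3/4}}|\nabla f_i^\eps|\,dx.
\]
By Young's inequality,
\begin{equation}\label{H1}
\sum_i\int_{B_{1/2}}|\nabla T_i^\eps|^2dx\leq C\Big(1+\sum_i|Df_i|(B_1)\Big).
\end{equation}

Along a subsequence, $T_i^\eps$ converges weakly in $W^{1,2}(B_{1/2})$ and almost everywhere. The map $\nabla F_i$ is continuous and injective, $\nabla F_i^\eps\to\nabla F_i$ locally uniformly, and $\nabla v_i^\eps$ is bounded. It follows that $\nabla v_i^\eps$ converges almost everywhere, necessarily to $\nabla u_i$. So the limit of $T_i^\eps$ is $\nabla F_i(\nabla u_i)$, which therefore lies in $W^{1,2}(B_{1/2})$.

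Finally, adding the first $j$ equations of \eqref{eqeps} gives
\[
\beta_\eps(v^\eps_{j+1}-v^\eps_j)=\sum_{i\leq j}\big(f_i^\eps-\dv T_i^\eps\big).
\]
By \eqref{H1}, these penalty terms are bounded in $L^2(B_{1/2})$, and they converge weakly to some $\mu_j\geq0$. By uniform convergence, $\mu_j=0$ almost everywhere on the open set $\{u_j>u_{j+1}\}$. Passing to the limit in \eqref{eqeps} yields \eqref{EL}.
\end{proof}

\begin{remark}\label{LS}
The contact forces need not vanish with the loads. Let $N=2$ and $F_i(\xi)=|\xi|^{p_i}/p_i$ with $p_1>p_2$. Let $h=h(r)$, $r=|x|>0$, be an increasing function with
\[
r^{n-1}\big((h')^{p_1-1}+(h')^{p_2-1}\big)=1.
\]
Then $h''<0$, so $r^{n-1}(h')^{p_2-1}=(1+(h')^{p_1-p_2})^{-1}$ has positive derivative. Thus
\[
\mu_1:=\Delta_{p_2}h=-\Delta_{p_1}h>0.
\]
The pair $u_1=u_2=h$ solves \eqref{EL} with $f_1=f_2=0$. By convexity it is a minimizer in every ball whose closure avoids the origin.
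\end{remark}

\begin{remark}
The exponent $\alpha$ must depend on $\Lambda$, and $C^{1,1}$ regularity is false in this generality. Indeed, for $p>2$ the function $|x|^{p/(p-1)}$ has constant $p$-Laplacian and is no better than $C^{1,1/(p-1)}$.
\end{remark}

\begin{remark}
No growth condition is needed for Lipschitz minimizers. Let $F_i\in C^3(\R^n)$ with $D^2F_i>0$; for instance, the $F_i$ may be different anisotropic area integrands. Let $f_i\in L^\infty(B_1)$, and let $u$ minimize $J$ among ordered Lipschitz tuples with its boundary values. Then $u\in C^{1,\alpha}_{loc}(B_1)$ for some $\alpha>0$.

To see this, let $|\nabla u_i|\leq L$. Take a cutoff $\varphi\in C_c^\infty(\R^n)$ equal to $1$ on $B_{L+2}$. Take a smooth convex function $\psi$ which vanishes exactly on $(-\infty,(L+1)^2]$ and is affine near $+\infty$. For large $A$, the densities
\[
\hat F_i(\xi)=\varphi(\xi)F_i(\xi)+A\psi(|\xi|^2)
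\]
satisfy (A1) with $p_i=2$, $s_i=1$ and some $\Lambda$, and they agree with $F_i$ on $B_{L+1}$. So $u$ satisfies the variational inequality for $(\hat F_i)$ against ordered Lipschitz competitors. These are dense among the ordered $W^{1,2}$ competitors: approximate each $v_i-u_i$ by test functions, and restore the order by replacing $v_i$ with $\max_{j\geq i}v_j$. Hence $u$ is a minimizer for $(\hat F_i)$, and Theorem \ref{main} applies.
\end{remark}

\end{document}
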